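\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\s}{\sigma}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Positivity and the Hodge Star Operator on Schubert Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a hermitian symmetric space of compact type. We give a short
proof of the formulas of K\"unnemann and Tamvakis for the Hodge star of
a Schubert form on $X$. Kostant's theory is replaced by an elementary
inequality: the harmonic forms dual to any two subvarieties of $X$ have
non-negative inner product.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
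Let $X$ be a compact hermitian manifold of complex dimension $d$, with
volume form $\mu_X$, and write $(\phi,\psi)$ for the pointwise inner
product of two real $k$-forms. The Hodge star operator and the Hodge
inner product are defined by
\[
\phi\wedge *\psi=(\phi,\psi)\,\mu_X,\qquad
\ip{\phi}{\psi}=\int_X\phi\wedge *\psi,
\]
forms of different degrees being orthogonal. In even degrees we have
$**=1$. The star of a harmonic form is harmonic, so $*$ acts on the
cohomology of $X$. All forms in this paper are real; the formulas
extend to complex forms by linearity.

K\"unnemann and Tamvakis \cite{KT} determined this action for the
irreducible hermitian symmetric spaces of compact type. Consider for
example the Grassmannian of $m$-planes in $\C^{m+n}$. Its Schubert
varieties are indexed by the Young diagrams $\la$ inside an $m\times n$
rectangle, and each is dual to a unique invariant form $\Om_\la$. Let
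$\la'$ be the complement of $\la$ in the rectangle, rotated by a half
turn, and let $h_\la$ be the product of the hook lengths of $\la$. For
the metric with fundamental form $\Om_1$, their result reads
\[
*\,\Om_\la=\frac{h_\la}{h_{\la'}}\,\Om_{\la'}.
\]

The difficulty is to show that $*\,\Om_\la$ is a multiple of
$\Om_{\la'}$ at all, or equivalently that distinct Schubert forms are
orthogonal. In \cite{KT} this is deduced from Kostant's work
\cite{K1}, \cite{K2}. One decomposes the homology of the nilradical of
a parabolic subalgebra into pairwise inequivalent irreducible modules,
attaches an invariant form to each module, and then uses the theorem
that these forms are dual, up to scale, to the Schubert cells. For
Grassmannians this circle of ideas goes back to Ehresmann \cite{E}. The
closely related Lefschetz $\mathfrak{sl}_2$-action was computed in the
minuscule case by Proctor \cite{P1}, \cite{P2}. It can also be read off
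by realizing the cohomology as a representation of the Langlands dual
group; see \cite{AN}, \cite{N}.

Our aim is to obtain the orthogonality from a sign argument. A single
average over the isotropy group shows that the Gram matrix of the
Schubert forms has non-negative entries. By Poincar\'e duality, its
inverse is the same matrix with the indices permuted. A positive
definite matrix which is entrywise non-negative together with its
inverse must be diagonal. The argument treats all the spaces at once.
It uses no roots, weights, Lie algebra homology or decomposition of
representations, and no expression for any Schubert form. All it needs
to know about Schubert varieties is that their classes form a basis
which is its own Poincar\'e dual.

The ingredients have earlier sources. The pointwise inequality
(\ref{angle}) below is standard in the theory of positive forms
\cite{HK}. Averaging tangent planes over the isotropy group is a method
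of integral geometry, and is used in \cite{BBLM} to represent
Poincar\'e duals on symmetric spaces. Kostant derived the positivity of
Schubert forms from his explicit construction, and Bryant \cite{B}
applied it to rigidity problems. It is classical that a non-negative
matrix with non-negative inverse is monomial. What we have not found in
the literature is the use of these facts to prove orthogonality. Once
that is known, we find the constants as in \cite[Section 3]{KT}, by
applying $*$ to the powers of the K\"ahler form.

Section \ref{statement} fixes notation and states the theorem. Section
\ref{forms} contains the new argument, and Section \ref{proofsec}
evaluates the constants. In Section \ref{example} we check on a flag
manifold that the inequality can fail without the symmetry.

\section{Statement of the Main Theorem}
\label{statement}

Let $\la$ be a partition with $|\la|$ boxes and $\ell=\ell(\la)$
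non-zero parts, and put $\alpha(\la)=|\la|-\ell(\la)$. The \emph{hook
length} of a box is one more than the number of boxes to its right in
its row or below it in its column. As above, $h_\la$ is the product of
these numbers. When $\la$ is \emph{strict}, that is, has distinct
non-zero parts, let $D(\la)$ be the diagram with Frobenius symbol
$(\la_1,\ldots,\la_\ell\,|\,\la_1-1,\ldots,\la_\ell-1)$. The boxes of
$D(\la)$ strictly to the right of the diagonal form the \emph{shifted
diagram} of $\la$, and $g_\la$ denotes the product of their hook
lengths in $D(\la)$.

A \emph{Schubert form} is the harmonic form Poincar\'e dual to a
Schubert variety. We list the spaces and their Schubert forms, keeping
the numbering of \cite{KT}. A form indexed by $\la$ has degree
$2|\la|$, and $\la'$ indexes its dual under the Poincar\'e pairing.

\medskip\noindent
(i) $G(m,n)=U(m+n)/(U(m)\times U(n))$, with the forms $\Om_\la$ and the
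involution $\la\mapsto\la'$ of the introduction.

\medskip\noindent
(ii) $OG(n,2n)=SO(2n)/U(n)$. The forms $\Phi_\la$ are indexed by the
strict partitions with parts in $\{1,\ldots,n-1\}$, and $\la'$ has the
complementary set of parts.

\medskip\noindent
(iii) $LG(n,2n)=Sp(2n)/U(n)$. The forms $\Psi_\la$ are indexed in the
same way, using the set $\{1,\ldots,n\}$.

\medskip\noindent
(iv) The smooth quadric $Q(n)$ of dimension $n$ (see
\cite[Section 2]{EG}). Let $\om$ be the invariant form dual to a
hyperplane section. For $n=2k-1$ the Schubert forms are $\om^i$ and
$\om^ie$ for $0\leqslant i<k$, where $\om^k=2e$. For $n=2k$ they are
$\om^i$ and $\om^{k-i}e_0$ for $0\leqslant i<k$, together with two
forms $e_0,e_1$ of middle degree. These satisfy $\om^k=e_0+e_1$ and
$\om e_0=\om e_1$, and $e_j$ is dual to $e_{j+k}$, with subscripts read
modulo $2$.

\medskip\noindent
(v), (vi) The spaces $E_6/(SO(10)\cdot SO(2))$ and
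$E_7/(E_6\cdot SO(2))$.

\medskip
Each space carries the invariant metric whose fundamental form $\om$ is
the Schubert form of degree two, or in case (iv) the form $\om$ already
named. The theorem also covers a case where the metric need not be
invariant.

\medskip\noindent
(ii$'$) $OG(n-1,2n-1)=SO(2n-1)/U(n-1)$. This variety is isomorphic to
$OG(n,2n)$, compatibly with the Schubert classes. We give it an
arbitrary K\"ahler metric in the class of the Schubert divisor, and
again write $\Phi_\la$ for the Schubert forms.

\begin{thm}[K\"unnemann--Tamvakis]
\label{main}
In cases {\rm (i)}, {\rm (ii)}, {\rm (ii$'$)} and {\rm (iii)},
\[
*\,\Om_\la=\frac{h_\la}{h_{\la'}}\,\Om_{\la'},\qquad
*\,\Phi_\la=\frac{g_\la}{g_{\la'}}\,\Phi_{\la'},\qquad
*\,\Psi_\la=2^{\alpha(\la')-\alpha(\la)}\,
\frac{g_\la}{g_{\la'}}\,\Psi_{\la'}.
\]
In case {\rm (iv)}, for $0\leqslant i<k$,
\[
*\,\om^i=\frac{2\cdot i!}{(n-i)!}\cdot
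\begin{cases}
\om^{k-1-i}e & \text{if } n=2k-1,\\
\om^{k-i}e_0 & \text{if } n=2k,
\end{cases}
\]
and $*\,e_j=e_{j+k}$ when $n=2k$. The other values follow from $**=1$.
\end{thm}

The proof gives a single formula (\ref{uniform}), valid on every
hermitian symmetric space of compact type, which includes the formula
of \cite{KT} for (v) and (vi).

\section{Schubert Forms on Hermitian Symmetric Spaces}
\label{forms}

Let $X=K/V$ be a hermitian symmetric space of compact type, not
necessarily irreducible, with $K$ compact and connected. Fix a
$K$-invariant hermitian metric. We use three standard facts.

\medskip\noindent
(a) \emph{A form on $X$ is harmonic if and only if it is
$K$-invariant.} We recall the classical argument, due to \'E.~Cartan
and Hodge. The connected group $K$ acts trivially on cohomology, so it
fixes every harmonic form. Conversely, the symmetry at the origin
preserves the space of invariant $k$-forms and acts on it by $(-1)^k$.
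It commutes with the exterior derivative, so invariant forms are
closed. They are also coclosed, because $*$ preserves invariance.

\medskip\noindent
(b) \emph{For each closed irreducible subvariety $Y\subset X$ of
dimension $p$, there is a unique harmonic form $\eta_Y$ of degree
$2d-2p$ such that $\int_X\phi\wedge\eta_Y=\int_Y\phi$ for all closed
$2p$-forms $\phi$.} The last integral is taken over the smooth locus of
$Y$, with its complex orientation \cite[Chapter 0]{GH}.

\medskip\noindent
(c) \emph{The forms $\om_\s=\eta_{X_\s}$ attached to the Schubert
varieties $X_\s$ are a basis of the harmonic forms, and there is an
involution $\s\mapsto\s'$ of the index set with
$\int_X\om_\s\wedge\om_{\tau'}=\delta_{\s\tau}$.} This is the basis and
duality theorem of Schubert calculus (see \cite{BGG}). It is a
statement about cohomology classes, independent of the metric, and it
holds on every flag manifold.

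\begin{prop}
\label{positive}
Any two closed irreducible subvarieties $Y,Z$ of $X$ satisfy
$\ip{\eta_Z}{\eta_Y}\geqslant 0$.
\end{prop}

\begin{proof}
We may suppose that $Y$ and $Z$ have the same dimension $p$. By (b) we
have $\ip{\eta_Z}{\eta_Y}=\int_Z*\,\eta_Y$. So it is enough to show
that $*\,\eta_Y$ is non-negative on each complex $p$-plane
$E\subset T_xX$.

Let $\nu_E\in\wedge^{2p}T_x^*X$ be the pullback of the volume form of
$E$ under the orthogonal projection $\pi_E:T_xX\to E$. The restriction
to $E$ of any $2p$-covector $\psi$ is $(\nu_E,\psi)$ times the volume
form. If $F\subset T_xX$ is a second complex $p$-plane, then
$\pi_E:F\to E$ is complex linear, and computing in unitary bases gives
\begin{equation}
\label{angle}
(\nu_F,\nu_E)={\det}_\R(\pi_E|_F)=|{\det}_\C(\pi_E|_F)|^2\geqslant 0.
\end{equation}

Let $dk$ be the Haar probability measure on the stabilizer $K_x$ of
$x$. The covector $\int_{K_x}\nu_{kE}\,dk$ is fixed by $K_x$, so it is
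the value at $x$ of an invariant form $\phi_E$, which is closed by (a).
By (\ref{angle}), $\phi_E$ is non-negative on the complex $p$-planes at
$x$, and hence on those at every point of $X$.

The form $*\,\eta_Y$ is invariant too. Therefore
$(\nu_{kE},*\,\eta_Y)$ does not depend on $k\in K_x$, and the function
$(\phi_E,*\,\eta_Y)$ is constant on $X$ with value
$(\nu_E,*\,\eta_Y)$. We conclude that
\begin{equation}
\label{key}
\vol(X)\,(\nu_E,*\,\eta_Y)=\ip{\phi_E}{*\,\eta_Y}
=\int_X\phi_E\wedge\eta_Y=\int_Y\phi_E\geqslant 0,
\end{equation}
as required.
\end{proof}

\begin{prop}
\label{multiple}
For every $\s$ we have $*\,\om_\s=\ip{\om_\s}{\om_\s}\,\om_{\s'}$.
\end{prop}

\begin{proof}
By (c), the expansion of $*\,\om_\s$ in the Schubert basis is
\[
*\,\om_\s=\sum_\rho\ip{\om_\rho}{\om_\s}\,\om_{\rho'}.
\]
For $\tau\neq\s$ it follows that
\[
0=\int_X\om_{\tau'}\wedge\om_\s=\ip{\om_{\tau'}}{*\,\om_\s}
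=\sum_\rho\ip{\om_\rho}{\om_\s}\,\ip{\om_{\tau'}}{\om_{\rho'}}.
\]
Every term of the sum is non-negative by Proposition \ref{positive},
and so vanishes. Since $\ip{\om_{\tau'}}{\om_{\tau'}}>0$, the term
$\rho=\tau$ gives $\ip{\om_\tau}{\om_\s}=0$.
\end{proof}

\section{Proof of the Main Theorem}
\label{proofsec}

Let $X$ be as in Section \ref{forms}, with fundamental form $\om$. At
any point we can write $\om=\theta_1+\cdots+\theta_d$, where the
$\theta_j$ are the area forms of mutually orthogonal complex lines.
Then
\[
\exp(\om):=\sum_r\frac{\om^r}{r!}
=\sum_{I\subset\{1,\ldots,d\}}\ \bigwedge_{j\in I}\theta_j.
\]
The star operator exchanges the terms indexed by $I$ and by its
complement, so
\begin{equation}
\label{exp}
*\exp(\om)=\exp(\om).
\end{equation}
The form $\exp(\om)$ is invariant, so it has an expansion
$\sum_\s a_\s\om_\s$. By (b) and (c), the coefficient $a_\s$ is
$\int_{X_{\s'}}\exp(\om)=\vol(X_{\s'})>0$, a point having volume $1$.
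Now apply Proposition \ref{multiple} and compare the coefficients of
$\om_{\s'}$ in (\ref{exp}). We get $a_\s\ip{\om_\s}{\om_\s}=a_{\s'}$,
that is,
\begin{equation}
\label{uniform}
*\,\om_\s=\frac{a_{\s'}}{a_\s}\,\om_{\s'}
=\frac{\vol(X_\s)}{\vol(X_{\s'})}\,\om_{\s'}.
\end{equation}
It remains to insert the classical values of the $a_\s$. By (a),
products of harmonic forms are harmonic, so we may compute in the
cohomology ring.

\medskip\noindent
(i)--(iii) The Pieri rules (\cite[Section 1.5]{GH}, \cite{HB}) state
that
\[
\Om_1\Om_\la=\sum_\mu\Om_\mu,\qquad
\Phi_1\Phi_\la=\sum_\mu\Phi_\mu,\qquad
\Psi_1\Psi_\la=\sum_\mu2^{\alpha(\mu)-\alpha(\la)}\,\Psi_\mu,
\]
where $\mu$ runs over the partitions in the relevant index set which
arise from $\la$ by adding one box. Thus $|\la|!\,a_\la$ is the number
of ways to build $\la$ one box at a time within the index set,
multiplied by $2^{\alpha(\la)}$ in case (iii). By the hook formulas,
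this number is $|\la|!/h_\la$ for ordinary partitions \cite{FRT} and
$|\la|!/g_\la$ for strict ones (\cite{T}, \cite[Example III.8.12]{M}).
In the three cases we therefore have
\[
a_\la=\frac1{h_\la},\qquad a_\la=\frac1{g_\la},\qquad
a_\la=\frac{2^{\alpha(\la)}}{g_\la},
\]
and (\ref{uniform}) becomes the assertion of the theorem.

\medskip\noindent
(iv) Equation (\ref{exp}) says that
$*\,\om^i=\frac{i!}{(n-i)!}\,\om^{n-i}$. For $i<k$, the relations of
Section \ref{statement} give $\om^{n-i}=2\,\om^{k-1-i}e$ when $n=2k-1$,
and $\om^{n-i}=2\,\om^{k-i}e_0$ when $n=2k$. In the even case $e_0$ and
$e_1$ have the same coefficient $1/k!$ in $\exp(\om)$, so
$*\,e_j=e_{j+k}$ by (\ref{uniform}).

\medskip\noindent
(ii$'$) We reduce to (ii) by the standard fact that $*$ on cohomology
depends only on the K\"ahler class. Precisely, consider a compact
K\"ahler manifold of dimension $d$ with K\"ahler class $\kappa$, whose
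cohomology is spanned by classes of type $(p,p)$. By the Lefschetz
decomposition, the cohomology is spanned by the classes $\kappa^ru$,
where $u$ has degree $2p$, $\kappa^{d-2p+1}u=0$ and
$0\leqslant r\leqslant d-2p$. On these classes Weil's formula
\cite[Chapter I, Theorem 2]{W} gives
\begin{equation}
\label{weil}
*\,(\kappa^ru)=(-1)^p\frac{r!}{(d-2p-r)!}\,\kappa^{d-2p-r}u.
\end{equation}
The isomorphism of $OG(n-1,2n-1)$ with $OG(n,2n)$ matches the Schubert
classes and the K\"ahler classes. By (\ref{weil}) it commutes with $*$
on cohomology, and the proof of Theorem \ref{main} is complete.
\hfill$\Box$

\medskip
For the exceptional spaces (v) and (vi), let $|\s|$ be the codimension
of $X_\s$, and let $N(\s)$ be the number of saturated chains from the
identity to $\s$ in the Bruhat order on the index set. On these spaces
Chevalley's formula says that $\om\wedge\om_\s$ is the sum of the
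$\om_\tau$ with $\tau$ covering $\s$ (see \cite{H}). Hence
$a_\s=N(\s)/|\s|!$, and (\ref{uniform}) gives
\[
*\,\om_\s=\frac{|\s|!\,N(\s')}{|\s'|!\,N(\s)}\,\om_{\s'}.
\]

\section{An Example}
\label{example}

It is shown in \cite[Section 5]{KT} that Proposition \ref{multiple} is
false for the manifold $F$ of complete flags in $\C^3$. Since (b) and
(c) hold on $F$, two Schubert forms must have negative inner product.
We exhibit such a pair.

Let $x$ and $y$ be the classes of the two Schubert divisors. The
Schubert curves have classes $x^2$ and $y^2$, and
\[
xy=x^2+y^2,\qquad x^3=y^3=0,\qquad \int_Fx^2y=\int_Fxy^2=1.
\]
Take the $SU(3)$-invariant K\"ahler metric with class $\kappa=x+y$.
Then $\kappa^2=3(x^2+y^2)$ and $\kappa^2(x-y)=0$, so (\ref{weil})
yields
\[
*\,(x^2+y^2)=\tfrac23(x+y),\qquad *\,(x^2-y^2)=y-x.
\]
Consequently $*\,x^2=(5y-x)/6$ and $\ip{y^2}{x^2}=-1/6$.

Harmonic forms on $F$ are still invariant, but the invariant form
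$\phi_E$ need not be closed. The last equality in (\ref{key}) is thus
the one step in the proofs of Propositions \ref{positive} and
\ref{multiple} that breaks down on $F$.

\end{document}
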